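\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\tR}{\tilde R}

\begin{document}

\title[Limits Of Well--Poised Macdonald Functions]{Nonsymmetric Koornwinder And Wreath Macdonald Polynomials As Limits Of Well--Poised Macdonald Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric elliptic functions $W_\lambda$ of Coskun and Gustafson, and Rains's biorthogonal functions built from them, are studied as $p,q,t\to0$ with $q^\ell/p$ and $t/q$ fixed. The nonsymmetric Koornwinder polynomials, the nonsymmetric interpolation polynomials of Knop and Sahi, and Haiman's wreath Macdonald polynomials are all obtained from this limit, in every rank and with all their parameters free.
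\end{abstract}

\maketitle

\section{Introduction}

The symmetric elliptic theory on $BC_n$ is shown here to contain two other extensions of Macdonald's theory: the nonsymmetric polynomials of the double affine Hecke algebra, and the wreath Macdonald polynomials. Fix a positive integer $\ell$, put
\begin{equation}\label{regime}
p=q^\ell/Q,\qquad t=qT,
\end{equation}
and let $q\to0$. A parameter $u$, which locates the poles, is then also sent to $0$. For $\ell=n$ and $\eta\in\Z_{\ge0}^n$ we prove
\begin{equation}\label{introA}
\lim C\,W_\lambda(q^{n-1}y_1,\dots,qy_{n-1},y_n;q,p,t,q^{1/2},q^{n-1/2}/u)=G_\eta(T^{1-n}y;Q,T).
\end{equation}
Here $W_\lambda$ is the well--poised Macdonald function of \cite{CG}, $G_\eta$ is the nonsymmetric interpolation Macdonald polynomial of Knop \cite{Kn} and Sahi \cite{S1}, the scalar $C$ does not depend on $y$, and $\{\lambda_i+n-i\}=\{n\eta_j+n-j\}$. For $\ell=2n+1$ and $\eta\in\Z^n$, Rains's biorthogonal functions \cite{R1,R2}, with the parameters (\ref{params}) below, satisfy
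\begin{equation}\label{introB}
\lim C\,\tR_\lambda(q^{-n}y_1,\dots,q^{-1}y_n)=y_2\cdots y_n\,E_\eta(y;a_0,a_1,a_2,a_3;Q,T).
\end{equation}
Here $E_\eta$ is the six parameter nonsymmetric Koornwinder polynomial \cite{N,S2,M}, and $\{\lambda_i+n-i\}=\{|\ell\eta_j-(n+1-j)|\}$. For arbitrary $\ell$ and $\lambda$, the limit of $W_\lambda$ has as its top degree part the wreath Macdonald polynomial of Haiman \cite{H} indexed by the same $\lambda$.

The loss of symmetry has a simple cause. Under (\ref{regime}) the curve $\mathbb{C}^*/p^{\Z}$ breaks into a cycle of lines, and multiplication by $q$ rotates the cycle. A variable returns to its own line after $\ell$ steps, multiplied by $Q$. Variables placed on different lines can no longer be exchanged.

The limits $p\to0$ with $q$ and $t$ fixed were classified by van de Bult and Rains \cite{BR}. They are symmetric functions, among them the Koornwinder and Macdonald polynomials. Those authors suggest that there may be further limits in which $t$ varies with $p$, and leave them aside. Rains \cite{R3} relates the elliptic theory to Hecke algebras in another way, by constructing elliptic versions of the algebras. The closest precedent for our limit, and its model, is Uglov's degeneration of Macdonald polynomials at a root of unity, which produces eigenfunctions of the spin Calogero--Sutherland model \cite{U}. That limit keeps one of the two parameters. Starting at the elliptic level keeps both.

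The existence of wreath Macdonald polynomials was proved geometrically by Bezrukavnikov and Finkelberg \cite{BF}; see the survey \cite{OS}. Their interpolation versions were introduced by Romero and Wen \cite{RW}. Thus the polynomials named above are known. What is new is that they are limits of the symmetric elliptic functions.

The sections are arranged as follows. In \S\ref{sec2} we expand $W_\lambda$ triangularly in explicit determinants, which reduces the asymptotics to one variable. In \S\ref{sec3} we prove Theorem~\ref{thmA}, which contains (\ref{introA}) and the wreath case. In \S\ref{sec4} we prove Theorem~\ref{thmB}, which contains (\ref{introB}) and also produces a $BC_n$ counterpart of the wreath polynomials.

\section{Elliptic Macdonald Functions On A Degenerating Curve}\label{sec2}

Write $\theta(x)=(x;p)_\infty(p/x;p)_\infty$ and $\theta(ax^\pm)=\theta(ax)\theta(a/x)$, so that
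\begin{equation}\label{quasi}
\theta(px)=\theta(1/x)=-x^{-1}\theta(x).
\end{equation}
Parameters are generic unless stated otherwise, and $T=t/q$. Partitions have at most $n$ parts, and $k_i(\lambda)=\lambda_i+n-i$. We write $\mu<\lambda$ if $\mu_i<\lambda_i$ at the first index where they differ, and $\mu\prec\lambda$ if this holds at the last such index. Both total orders refine inclusion.

For parameters $A,U$ set
\[
R_\lambda(x;A,U)=W_\lambda(x/A;q,p,t,A^2,q^{n-1}A/U).
\]
This is a nonzero constant multiple of the function $R^{*(n)}_\lambda(x;A,q^{1-n}U)$ of \cite{R1}; see \cite[\S2]{BR}. By the branching rule it is a finite sum of ratios of theta functions. Define two grids
\[
x_\mu=\bigl(Aq^{k_i(\mu)}T^{n-i}\bigr)_{i=1}^n,\qquad
x^\mu=\bigl(U^{-1}q^{k_i(\mu)}T^{1-i}\bigr)_{i=1}^n .
\]
Fix a large integer $M$, let $\cP_M=\{\lambda:k_1(\lambda)\le M\}$, and put
\begin{gather*}
\Theta_M(x)=\prod_{j=1}^M\theta(q^jx^\pm/U),\qquad
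D(x)=\frac{\prod_{i<j}x_i^{-1}\theta(x_ix_j^\pm)}{\prod_i\Theta_{n-1}(x_i)},\\
F_\lambda(x)=D(x)\,R_\lambda(x;A,U)\prod_i\Theta_M(x_i).
\end{gather*}
Let $\mathcal V_M$ be the $(M+1)$--dimensional space of holomorphic functions on $\mathbb{C}^*$ with $f(1/x)=f(x)$ and $f(px)=(px^2)^{-M}f(x)$. We use the following results of \cite[\S\S2--3]{CG} and \cite[\S3]{R1}. The $F_\lambda$ with $\lambda\in\cP_M$ form a basis of $\bigwedge^n\mathcal V_M$, and for $\lambda,\mu\in\cP_M$,
\begin{equation}\label{vanish}
F_\lambda(x_\mu)=0\ \text{ unless }\lambda\subseteq\mu,\qquad
F_\lambda(x^\mu)=0\ \text{ unless }\mu\subseteq\lambda .
\end{equation}

\subsection{A Basis Of Determinants}
For $t=q$ the function $F_\lambda$ is a determinant \cite[\S2]{R1}. We deform that determinant by letting its zeros depend on $\lambda$.

\begin{definition}
For $\lambda\in\cP_M$ with $k_i=k_i(\lambda)$, and $0\le j\le M$, let
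\[
\alpha_j=Aq^jT^{\#\{i:\,k_i<j\}},\qquad \beta_j=U^{-1}q^jT^{-\#\{i:\,k_i>j\}},
\]
and set
\[
f_{\lambda,i}(x)=\prod_{0\le j<k_i}\theta(\alpha_jx^\pm)\prod_{k_i<j\le M}\theta(\beta_jx^\pm),
\qquad \Phi_\lambda(x)=\det\bigl(f_{\lambda,i}(x_j)\bigr)_{i,j=1}^n .
\]
\end{definition}

\begin{lemma}\label{flag}
We have $\Phi_\lambda(x^\mu)=0$ for $\mu>\lambda$ and $\Phi_\lambda(x_\mu)=0$ for $\mu\prec\lambda$. At $x^\lambda$ and at $x_\lambda$ the matrix defining $\Phi_\lambda$ is triangular with nonzero diagonal. Moreover $F_\lambda$ is a nonzero multiple of a sum
\begin{equation}\label{expand}
\Phi_\lambda+\sum_{\mu<\lambda,\ \mu\succ\lambda}e_\mu\Phi_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu>\lambda$ first differ from $\lambda$ at the index $i$. The first $i$ entries of $x^\mu$ are $\beta_{k_1},\dots,\beta_{k_{i-1}},\beta_{k_i(\mu)}$. Each is a zero of $f_{\lambda,i},\dots,f_{\lambda,n}$. The matrix thus has an $(n-i+1)\times i$ block of zeros and is singular. Let $\mu\prec\lambda$ last differ from $\lambda$ at $i$. The last $n-i+1$ entries of $x_\mu$ are $\alpha_{k_i(\mu)},\alpha_{k_{i+1}},\dots,\alpha_{k_n}$, which are zeros of $f_{\lambda,1},\dots,f_{\lambda,i}$, and the matrix is again singular. The second assertion follows from $x^\lambda=(\beta_{k_i})$ and $x_\lambda=(\alpha_{k_i})$.

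Hence the $\Phi_\mu$ form a basis of $\bigwedge^n\mathcal V_M$. Expand $F_\lambda$ in it. If $\mu$ is the $<$--largest index that occurs, then $F_\lambda(x^\mu)\ne0$, so $\mu\subseteq\lambda$. If $\nu$ is the $\prec$--smallest, then $F_\lambda(x_\nu)\ne0$, so $\nu\supseteq\lambda$. Since $\nu\le\mu$, both equal $\lambda$.
\end{proof}

\subsection{The Limit In One Variable}
From now on (\ref{regime}) holds, $A=q^\sigma a$ and $U=q^{-\sigma}u$. There are two cases:
\[
\text{(A)}\quad \sigma=\tfrac14,\ \ \ell\ge1;\qquad\qquad
\text{(BC)}\quad \sigma=0,\ \ \ell=2L+1\ge3 .
\]
Let $\F$ be the field of rational functions in the parameters $Q,T,a,\dots$ which stay fixed. Our scalars are Laurent series in a fractional power of $q$ with coefficients in $\F(u)$, and
\[
\lim=\lim_{u\to0}\,\lim_{q\to0}.
\]
A quantity is \emph{bounded} if this limit exists, a \emph{unit} if the limit is also nonzero, and \emph{negligible} if it has positive order in $q$. A negligible quantity stays negligible when multiplied by an element of $\F(u)$.

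Let $z$ be independent of $q$, let $j$ be rational and $m=\lfloor j/\ell\rfloor$. From $q^j=p^mQ^mq^{j-m\ell}$ and (\ref{quasi}) we get, as $q\to0$,
\begin{equation}\label{asym}
\theta(q^jz)\sim\gamma_j\,q^{-\varrho(j)}z^{-m}\times
\begin{cases}1-Q^mz,&j=m\ell,\\ 1,&j\ne m\ell,\end{cases}
\qquad \varrho(j)=\int_0^j\lfloor s/\ell\rfloor\,ds,
\end{equation}
where $\gamma_j$ is a power of $Q$ up to sign.

The \emph{color} $c(k)$ of an integer $k\ge0$ is the distance from $k+\sigma$ to $\ell\Z$. In both cases $c(k)<\ell/2$. Using $x\mapsto px$ and $x\mapsto1/x$, we bring a point $q^{k+\sigma}z$ to a standard form, which defines its \emph{coordinate} $y$:
\begin{equation}\label{coord}
\begin{array}{llll}
\text{(A)}& x=q^{r+1/4}y,& y=Q^mz&\text{for }k=m\ell+r,\ 0\le r<\ell;\\[2pt]
\text{(BC)}& x=q^{-c}y,& y=(Q^mz)^{\pm1}&\text{for }k=m\ell\mp c,\ c=c(k).
\end{array}
\end{equation}
In case (A) the color and the residue $r$ determine each other. In color $0$ the coordinate is defined up to inversion. To consider a function \emph{on color $c$} means to substitute the standard form of that color for $x$.

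\begin{lemma}\label{one}
For each color $c$ there is a monomial $\chi_c$ in $y$ and a fractional power of $q$ with the following property. Let $0\le k\le M$ and
\[
f(x)=\prod_{0\le j\le M,\ j\ne k}\theta(q^{j+\sigma}z_jx^\pm),\qquad z_j\in\F(u)^*,
\]
and let $y_j$ be the coordinate of $q^{j+\sigma}z_j$. After $f$ is multiplied by a suitable scalar, $\chi_cf$ has order $\frac12|c-c(k)|$ in $q$ on every color $c$. On the color $c=c(k)$ its leading term is
\[
\prod_{j\ne k,\ c(j)=c}(y-y_j).
\]
For $c=0$, each $y-y_j$ is to be replaced by $y+y^{-1}-y_j-y_j^{-1}$.
\end{lemma}

\begin{proof}
We may compute with $x=q^cy$. Indeed, passing to (\ref{coord}) multiplies every $f$ by the same monomial and replaces $y$ by $Q^my^{\pm1}$. Since the displayed product has a fixed degree, it changes only by a scalar and a fixed monomial.

For $0\le c<\ell/2$ we have
\begin{align*}
\varrho(k+\sigma+c)+\varrho(k+\sigma-c)-2\varrho(k+\sigma)&=\max(c-c(k),0)\\
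&=\tfrac12c-\tfrac12c(k)+\tfrac12|c-c(k)| .
\end{align*}
By (\ref{asym}), the order of $f$ is therefore $\frac12|c-c(k)|$ plus a function of $c$ plus a function of $k$. The last two are absorbed in $\chi_c$ and in the scalar. For $c>0$, the leading term of the $j$th factor is a scalar times $1$, $y^{-1}$ or $y^{-1}(y-y_j)$, according as $c(j)>c$, $c(j)<c$ or $c(j)=c$. The total power of $y^{-1}$ is the same for all $k$ of color $c$, and is absorbed in $\chi_c$. For $c=0$ the nonconstant factors are $(1-y_jy)(1-y_j/y)$ with $c(j)=0$.
\end{proof}

Call the multiset $\{c(k_i(\lambda))\}$ the \emph{type} of $\lambda$. Put $x_1,\dots,x_n$ on colors $c_1,\dots,c_n$, let $\chi=\prod_j\chi_{c_j}(y_j)$, and scale the $f_{\lambda,i}$ as in the lemma. Then $\chi\Phi_\lambda$ is negligible unless $\lambda$ has type $\{c_1,\dots,c_n\}$. If it has this type, the matrix becomes block diagonal as $q\to0$, with one block for each color.

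\section{Nonsymmetric And Wreath Macdonald Polynomials}\label{sec3}

In this section we are in case (A), with $a=1$. Fix residues $r_1,\dots,r_n$ in $\{0,\dots,\ell-1\}$. Let $\cC$ be the set of partitions whose numbers $k_i$ have this multiset of residues. These are the partitions with at most $n$ parts and a given $\ell$--core $\kappa$. Put $d(\lambda)=(|\lambda|-|\kappa|)/\ell$.

Group the variables as $y^{(r)}=\{y_j:r_j=r\}$. Let $\cS$ be the ring of polynomials symmetric in each group, and $\Delta$ the product of the Vandermonde determinants of the groups. For $\mu\in\cC$, let $s_\mu\in\cS$ be the product over $r$ of the Schur polynomials in $y^{(r)}$ whose alternants have the exponents $\lfloor k_i(\mu)/\ell\rfloor$ with $k_i(\mu)\equiv r$. The $s_\mu$ form a basis of $\cS$, and $\deg s_\mu=d(\mu)$. The coordinates of $x_\mu$ form the point $y_\mu$ given by
\[
y^{(r)}=\{Q^{\lfloor k_i(\mu)/\ell\rfloor}T^{n-i}:k_i(\mu)\equiv r\}.
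\]

We recall the two families to be obtained. For $\zeta\in\Z^n_{\ge0}$ let
\[
\bar\zeta_j=Q^{\zeta_j}T^{-\#\{i<j:\,\zeta_i\ge\zeta_j\}-\#\{i>j:\,\zeta_i>\zeta_j\}} .
\]
Up to a scalar, $G_\eta$ is the unique nonzero polynomial of degree at most $|\eta|$ that vanishes at $\bar\zeta$ for all $\zeta\ne\eta$ with $|\zeta|\le|\eta|$. Its top degree part is the nonsymmetric Macdonald polynomial \cite{Kn,S1}.

Next write $Q=\sq^\ell$ and $T=\st/\sq$, and consider symmetric functions in $\ell$ alphabets $X=(X^{(r)})_{r\in\Z/\ell}$. Let $\mu^{(r)}$ be the component of the $\ell$--quotient of $\mu$ read from the numbers $\mu_i-i\equiv r$, and let $s_\mu[X]=\prod_rs_{\mu^{(r)}}[X^{(r)}]$. In plethystic substitutions, multiplication by $\sq$ or $\st$ raises $r$ by one. Thus $(1-\sq)X$ has components $X^{(r)}-\sq X^{(r-1)}$. By \cite{BF} there are unique functions $P_\lambda$ such that
\begin{equation}\label{wreath}
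P_\lambda\in s_\lambda+\operatorname{span}\{s_\mu:\mu\lhd\lambda\},\qquad
P_\lambda\Bigl[\frac{1-\sq}{1-\st}X\Bigr]\in\operatorname{span}\{s_\mu:\mu\unrhd\lambda\},
\end{equation}
where $\lhd$ is dominance among partitions of the same size and core. These are the wreath Macdonald polynomials, and Haiman's modified polynomials are multiples of $P_\lambda[X/(1-\st)]$. The conventions of \cite{H,OS,RW} differ from ours by relabeling the alphabets and inverting parameters.

\begin{theorem}\label{thmA}
For every $\lambda\in\cC$ there is a scalar $C_\lambda$ such that
\[
P^*_\lambda(y)=\lim C_\lambda\,
\frac{W_\lambda(q^{r_1}y_1,\dots,q^{r_n}y_n;q,p,t,q^{1/2},q^{n-1/2}/u)}
{W_\kappa(q^{r_1}y_1,\dots,q^{r_n}y_n;q,p,t,q^{1/2},q^{n-1/2}/u)}
\]
exists and has the following properties.
\begin{enumerate}
\item $P^*_\lambda$ lies in $\cS$ and has degree $d(\lambda)$. Its top degree part is $s_\lambda$ plus a combination of the $s_\mu$ with $\mu<\lambda$ and $\mu\succ\lambda$.
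\item $P^*_\lambda(y_\mu)=0$ for $\mu\in\cC$ unless $\lambda\subseteq\mu$, and $P^*_\lambda(y_\lambda)\ne0$.
\item If $\ell=n$ and $r_j=n-j$, then $W_\kappa=1$ and (\ref{introA}) holds.
\item The top degree part of $P^*_\lambda$ is a nonzero multiple of the wreath Macdonald polynomial $P_\lambda$ in the alphabets $X^{(r-n)}=\sq^ry^{(r)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $M$ so large that $\cP_M$ contains the partitions under discussion. By Lemma~\ref{one} we may scale $f_{\mu,i}$ so that, on its own color $c$, the leading term of $\chi_cf_{\mu,i}$ is
\begin{equation}\label{newton}
\prod_{0\le h<m}(y-Q^hT^*)\prod_{h>m}(1-uQ^{-h}T^*y),\qquad m=\lfloor k_i(\mu)/\ell\rfloor .
\end{equation}
Here each $T^*$ is some integer power of $T$, and the second product is finite. Consequently, on the given colors,
\begin{equation}\label{limPhi}
\lim\chi\Phi_\mu=\pm\Delta\cdot(s_\mu+\text{terms of lower degree})\qquad(\mu\in\cC),
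\end{equation}
while $\chi\Phi_\mu$ is negligible for $\mu\notin\cC$. Normalize $F_\lambda$ to equal the sum (\ref{expand}). Grid points will always be taken in the standard form (\ref{coord}), with the factor $\chi$ of their own colors.

We first show that the $e_\mu$ are bounded. The values $(\chi\Phi_\mu)(x_\nu)$ are bounded, and they vanish for $\nu\prec\mu$. For $\nu=\mu$ they are units, by Lemma~\ref{flag} and (\ref{newton}). The equations $F_\lambda(x_\nu)=0$ for $\nu<\lambda$ are therefore a triangular system for the $e_\mu$, $\mu<\lambda$, with bounded entries and units on the diagonal. So the $e_\mu$ are bounded.

Next we bound the degree. Let $d_0=\sum_i\lfloor k_i(\kappa)/\ell\rfloor$. The coordinates of $x^\nu$ are of the form $Q^mT^*/u$. By (\ref{newton}) and Lemma~\ref{flag}, the scalars
\[
B_{\mu\nu}=u^{d(\mu)+d_0}(\chi\Phi_\mu)(x^\nu)\qquad(\mu,\nu\in\cC\cap\cP_M)
\]
are bounded, vanish for $\nu>\mu$, and are units for $\nu=\mu$. If $d(\nu)>d(\lambda)$, then $F_\lambda(x^\nu)=0$ by (\ref{vanish}). With $e_\lambda=1$, it follows that
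\[
\sum_{\mu\in\cC}e_\mu u^{d(\lambda)-d(\mu)}B_{\mu\nu}
\]
is negligible. The terms with $d(\mu)\le d(\lambda)$ are bounded. The others form a triangular system with units on the diagonal, so $e_\mu u^{d(\lambda)-d(\mu)}$ is bounded for all $\mu\in\cC$. Thus $\lim e_\mu=0$ when $d(\mu)>d(\lambda)$.

In particular $\lim\chi F_\kappa=\pm\Delta$. Since $F_\lambda/F_\kappa$ is a multiple of $W_\lambda/W_\kappa$, the limit exists, and (1) follows from (\ref{expand}) and (\ref{limPhi}). We have $\Delta(y_\mu)\ne0$, and $(\chi F_\lambda)(x_\lambda)=(\chi\Phi_\lambda)(x_\lambda)$ is a unit. With (\ref{vanish}) this gives (2).

By (1) and (2), the $P^*_\mu$ with $d(\mu)\le d$ are a basis of the part of $\cS$ of degree at most $d$, and their values at the $y_\mu$ with $d(\mu)\le d$ form an invertible triangular matrix. Hence:
\begin{itemize}
\item[$(*)$] up to a scalar, $P_\lambda^*$ is the only element of $\cS$ of degree at most $d(\lambda)$ that vanishes at all $y_\mu$ with $\mu\ne\lambda$ and $d(\mu)\le d(\lambda)$.
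\end{itemize}
In the situation of (3), $\kappa=0$ and $\cS=\F[y]$. The partitions $\mu\in\cC$ correspond to the $\zeta\in\Z_{\ge0}^n$ by $\{k_i(\mu)\}=\{n\zeta_j+n-j\}$, and then $d(\mu)=|\zeta|$ and $y_\mu=T^{n-1}\bar\zeta$. So (3) follows from $(*)$.

For (4) we compare rows with columns, as is usual for $\ell=1$ (see \cite{GT,S1}). Assign the monomial $\sq^j\st^i$ to the alphabet numbered $i+j$, and put $Z_\mu=\sum_{(i,j)\in\mu}\sq^j\st^{-i}$. At the point $y_\mu$, the sets $\st^{-n}\sq^ry^{(r)}$ are the components $X_\mu^{(r-n)}$ of
\[
X_\mu=\sum_{i\le n}\sq^{\mu_i}\st^{-i}=X_0+(1-\sq^{-1})Z_\mu .
\]
Suppose first that $n$ is large, so that each group has at least $d(\lambda)$ variables. Then the top degree part of $P^*_\lambda$ is a symmetric function $P[X]$. By $(*)$ there is, up to a scalar, a unique symmetric function $f[Z]$ of degree at most $d(\lambda)$ that vanishes at $Z_\mu$ for all $\mu\ne\lambda$ with core $\kappa$ and $|\mu|\le|\lambda|$. Its top degree part is $P[(1-\sq^{-1})Z]$, and $f[Z_\lambda]\ne0$.

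Apply the same reasoning to the conjugate partition $\lambda'$, with $(\st^{-1},\sq^{-1})$ in place of $(\sq,\st)$. The role of $X_\mu$ is now played by
\[
X'_\mu=\sum_{j\le n}\sq^j\st^{-\mu'_j}=X'_0+(1-\st)Z_\mu ,
\]
with the alphabets numbered in the opposite direction. We obtain the same $f$. The partition $(\mu')^{(r)}$ is conjugate to $\mu^{(-1-r)}$, so $\prod_rs_{(\mu')^{(r)}}[X'^{(-r)}]$ is a multiple of $s_\mu[-\sq^{-1}X']$. Also $\mu'\succ\lambda'$ if and only if $\mu>\lambda$. By (1), therefore,
\[
P[(1-\sq^{-1})Z]\in\operatorname{span}\{s_\mu[-\sq^{-1}(1-\st)Z]:\mu\ge\lambda\}.
\]
This says that $P[\frac{1-\sq}{1-\st}X]$ lies in the span of the $s_\mu$ with $\mu\ge\lambda$. Since $<$ refines dominance, (\ref{wreath}) shows that $P$ lies in the span of the $P_\mu$ with $\mu\ge\lambda$. By (1) and (\ref{wreath}) it also lies in the span of the $P_\mu$ with $\mu\le\lambda$. Thus $P$ is a multiple of $P_\lambda$.

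For arbitrary $n$, specialize $f[(X-X_0)/(1-\sq^{-1})]$ to the alphabets $\st^{-n}\sq^ry^{(r)}$. By $(*)$ the result is a nonzero multiple of $P^*_\lambda$. Taking top degree parts completes the proof.
\end{proof}

\section{Nonsymmetric Koornwinder Polynomials}\label{sec4}

We begin with the facts needed about the functions
\[
\tR_\lambda(x)=\tR^{(n)}_\lambda(x;t_0{:}t_1,t_2,t_3;u_0,u_1),\qquad t^{2n-2}t_0t_1t_2t_3u_0u_1=pq,
\]
of \cite[\S5]{R1}; see also \cite[\S3]{BR}. In this section a prime denotes the interchange of $u_0$ and $u_1$, and $A=t_0$, $U=q^{n-1}u_0$.

The function $\tR_\lambda$ is a linear combination of the $R_\mu(x;A,U)$ with $\mu\subseteq\lambda$, in which $R_\lambda$ occurs. The coefficients are rational expressions in the parameters and in theta functions of monomials in them. It is unchanged by multiplying the $t_r,u_r$ by powers of $p$, subject to the balancing condition. If $t^{n-1}t_0t_1\in q^{n-1-M}p^{\Z}$, these statements remain true for $\lambda\in\cP_M$, and \cite[Theorem 5.8]{R1} gives
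\begin{equation}\label{biorth}
\sum_{\mu\in\cP_M}w_\mu\,\tR_\lambda(x_\mu)\,\tR'_\nu(x_\mu)=0\qquad(\lambda\ne\nu\text{ in }\cP_M).
\end{equation}
Here $w_\mu$ is the summand of the $BC_n$ Jackson sum. Adding a box to row $i$ of $\mu$ multiplies it by $\rho_i(x_\mu)$, where
\begin{equation}\label{rho}
\rho_i(x)=\frac{q^2x_i^2}{p}\,\frac{\theta(q^2x_i^2)}{\theta(x_i^2)}
\prod_{\tau}\frac{\theta(\tau x_i)}{\theta(qx_i/\tau)}
\prod_{j\ne i}\frac{\theta(qx_ix_j^\pm)\,\theta(tx_ix_j^\pm)}{\theta(x_ix_j^\pm)\,\theta(qx_ix_j^\pm/t)}
\end{equation}
and $\tau$ runs over $t_0,t_1,t_2,t_3,u_0,u_1$.

We work in case (BC), with $\ell=2L+1$ and
\begin{equation}\label{params}
\begin{gathered}
t_0=a_0,\quad t_1=a_1,\quad t_2=q^{L+1}a_2/Q,\quad t_3=q^{L+1}a_3/Q,\\
u_0=q^{1-n}u,\quad u_1=q^{1-n}v,\quad uv=QT^{2-2n}/(a_0a_1a_2a_3).
\end{gathered}
\end{equation}
The last equation is the balancing condition, so $v\to\infty$ as $u\to0$.

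Next we recall the polynomials $E_\eta$. For $0<i<n$ let $s_i$ exchange $y_i$ and $y_{i+1}$. Let $s_n$ invert $y_n$, and let $s_0$ replace $y_1$ by $Q/y_1$. Noumi's operators \cite{N} on Laurent polynomials are $\cT_i=\tau_i+b_i(y)(s_i-1)$, where $\tau_0=-a_2a_3/Q$, $\tau_i=T$, $\tau_n=-a_0a_1$, and
\[
b_0=\frac{(1-a_2/y_1)(1-a_3/y_1)}{1-Q/y_1^2},\quad
b_i=\frac{1-Ty_i/y_{i+1}}{1-y_i/y_{i+1}},\quad
b_n=\frac{(1-a_0y_n)(1-a_1y_n)}{1-y_n^2}.
\]
The operators
\[
Y_j=\cT_{j-1}^{-1}\cdots\cT_1^{-1}\cT_0\cT_1\cdots\cT_{n-1}\cT_n\cT_{n-1}\cdots\cT_j\qquad(1\le j\le n)
\]
commute and have one dimensional joint eigenspaces. The polynomial $E_\eta$ spans the one on which each $Y_j$ acts by the coefficient of $y^\eta$ in $Y_jy^\eta$ \cite{S2,M}; we order the factors as in \cite{CGR}. Let $*$ invert all variables and parameters. Conjugation by $*$ takes $\cT_i$ to $\cT_i^{-1}$.

Fix colors $c_1,\dots,c_n\in\{0,\dots,L\}$. Let $\cC$ now be the set of partitions of this type, and $\kappa$ its smallest member. Let $\cS$ be the ring of Laurent polynomials invariant under permuting variables of equal color and inverting variables of color $0$. As before, $y_\mu$ is the point formed by the coordinates of $x_\mu$.

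\begin{theorem}\label{thmB}
Put $x_j=q^{-c_j}y_j$.
\begin{enumerate}
\item For every $\lambda\in\cC$ there are scalars $C_\lambda,C'_\lambda$ such that
\[
K_\lambda=\lim C_\lambda\tR_\lambda/\tR_\kappa,\qquad K'_\lambda=\lim C'_\lambda\tR'_\lambda/\tR'_\kappa
\]
exist. Each family is a basis of $\cS$.
\item If $a_1=Q^{-N}T^{1-n}/a_0$ and $M=\ell N$, the limits also exist for $\lambda\in\cC\cap\cP_M$. They are then biorthogonal, with nonzero weights and norms, on the points $y_\mu$, $\mu\in\cC\cap\cP_M$.
\item Let $L=n$ and $c_j=n+1-j$. For $\eta\in\Z^n$ define $\lambda(\eta)$ by $\{k_i\}=\{|\ell\eta_j-c_j|\}$. Then $K_{\lambda(\eta)}$ and $K'_{\lambda(\eta)}$ are nonzero multiples of $E_\eta$ and $E_\eta^*$, and (\ref{introB}) holds.
\end{enumerate}
\end{theorem}

The proof needs three lemmas. Put $\phi_{\lambda,i}=f_{\lambda,i}/\Theta_M$, an elliptic function that does not depend on $M$. Let $\phi'_{\lambda,i}$ be the same function with $v$ in place of $u$. On color $c$ we use the normalizations
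\[
[\phi]=q^{c/2}\phi(q^{-c}y),\qquad [\phi']=q^{c/2}(v/y)^{\min(c,1)}\phi'(q^{-c}y).
\]
For functions of $n$ variables they are applied in each variable.

\begin{lemma}\label{mono}
Let $k=k_i(\lambda)$. After rescaling, $[\phi_{\lambda,i}]$ and $[\phi'_{\lambda,i}]$ are negligible on all colors except $c=c(k)$, where they have limits $\pi$ and $\pi'$ of the following form. If $k=m\ell$, both are monic of degree $m$ in $y+y^{-1}$. If $c>0$ and $k=|m\ell-c|$ with $m\in\Z$, then
\[
\pi(y),\ \pi'(1/y)\ \in\ y^m+\operatorname{span}\{y^h:|h\ell-c|<k\}.
\]
The coefficients are Laurent polynomials in $a_0,Q,T$, and at $T=1$ they depend only on $k$. The limits commute with evaluation at any $y\in\F^*$.
\end{lemma}

\begin{proof}
Lemma~\ref{one} applies to $f_{\lambda,i}$, and to $\Theta_M$ with $k=0$. So $[\phi_{\lambda,i}]$ has order $\frac12|c-c(k)|$ after rescaling. To find its leading term for $c=c(k)>0$, compare it with
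\[
\prod_{j=0}^{c-1}\frac{\theta(a_0q^jx^\pm)}{\theta(q^{j+1}x^\pm/u)} .
\]
This is also of the form $f/\Theta_M$, with $k=c$. By (\ref{asym}) its leading term on color $c$ is a multiple of $y/(1-y/u)$. By Lemma~\ref{one}, that of $[\phi_{\lambda,i}]$ is then a multiple of
\[
\frac{y}{1-y/u}\ \prod_{j\ne k}(y-y_j)\Big/\prod_{j\ne c}(y-y^\circ_j).
\]
Here $j\le M$ runs over the integers of color $c$, and $y_j^\circ$ is the coordinate of $q^j/u$. As $u\to0$, $y_j^\circ$ tends to $0$ for $j\equiv c$ and to $\infty$ for $j\equiv-c$. For $j>k$ the ratio $y_j/y_j^\circ$ is a power of $T$, and for $j<k$ the number $y_j$ is a monomial in $a_0,Q,T$. For $v\to\infty$ the roles of $c$ and $-c$ are exchanged, and the extra factor $y$ is removed by our normalization. Thus, up to scalars,
\[
\pi=y^{-\#\{c<j\le k:\ j\equiv c\}}\prod_{j<k}(y-y_j),\qquad
\pi'=y^{-\#\{j\le k:\ j\equiv-c\}}\prod_{j<k}(y-y_j),
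\]
which have the stated form. For $c=0$, comparison with the constant function gives $\prod_{j<k}(y+y^{-1}-y_j-y_j^{-1})$. Finally, every pole with $y\ne0,\infty$ in these expansions lies in $u^{\pm1}\F^*$, which gives the last assertion.
\end{proof}

With these scalings let $\Psi_\lambda=\det(\phi_{\lambda,i}(x_j))$, and define $\Psi'_\lambda$ likewise. By Lemma~\ref{flag}, up to a nonzero scalar,
\begin{equation}\label{expandR}
D\tR_\lambda=\Psi_\lambda+\sum_{\mu<\lambda}e_\mu\Psi_\mu ,
\end{equation}
and there is a similar expansion of $D'\tR'_\lambda$.

In the next two lemmas $a_1=Q^{-N}T^{1-n}/a_0$ and $M=\ell N$. Then $t^{n-1}t_0t_1=q^{n-1-M}p^N$, so (\ref{biorth}) holds. If the entries of $x_\mu$ have colors $c_j$ and coordinates $y_j$, put
\[
\varpi_\mu=\text{const}\cdot\frac{w_\mu}{D(x_\mu)D'(x_\mu)}\prod_jq^{-c_j}(y_j/v)^{\min(c_j,1)},
\]
with the constant chosen so that $\varpi_0=1$. Here $\mu\in\cP_M$ may have any type.

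\begin{lemma}\label{weight}
Every $\varpi_\mu$ is a unit. Let $\nu\in\cP_M$ arise from $\mu$ by changing one number $k_i$ by $\pm1$, so that its color $c$ either increases or stays equal to $L$. The coordinate $y=y_i$ is unchanged in the first case (this fixes the choice of $y$ when $c=0$), and becomes $Q/y$ in the second. Then
\begin{equation}\label{step}
\lim\frac{\varpi_\nu}{\varpi_\mu}=g_c(y)\prod_{j\ne i}H(c-c_j,\,y_j/y)\,H(c+c_j,\,1/(yy_j)),
\end{equation}
where $g_c=a_2a_3/Q$ for $0<c<L$,
\[
g_0=-\frac{a_2a_3}{Q}\,\frac{(1-a_0/y)(1-a_1/y)}{1-y^{-2}},\qquad
g_L=-\frac{y^2}{Q}\,\frac{(1-a_2/y)(1-a_3/y)}{(1-a_2y/Q)(1-a_3y/Q)},
\]
and $H(m,z)$ is given by
\[
\begin{array}{c|ccccc}
m&-L\le m\le-2&-1&0&0<m<2L&2L\\ \hline
H(m,z)\rule{0pt}{18pt}&T^2&T\,\dfrac{1-Tz}{1-z}&\dfrac{1-z}{1-z/T}&1&\dfrac{1-QTz}{T(1-Qz)}
\end{array}
\]
All factors in (\ref{step}) are finite and nonzero at $T=1$, and there $H=1$.
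\end{lemma}

\begin{proof}
By (\ref{quasi}) and the balancing condition, $\rho_i$ is invariant under $x_j\mapsto px_j$ for all $j$ and under $x_j\mapsto1/x_j$ for $j\ne i$. It goes to its reciprocal under $x_i\mapsto1/(qx_i)$. The function $D$ is invariant under all $p$--shifts and inversions. We may therefore represent $x_\mu$ by $x_j=q^{c_j}/y_j$ and the move by $x_i\mapsto qx_i$, whether $k_i$ increases or decreases. The move multiplies $w_\mu$ by $\rho_i(x)$, and $D$ by
\[
\frac{\theta(u_0x_i)\,\theta(qx_i/u)}{\theta(qx_i/u_0)\,\theta(ux_i)}\prod_{j\ne i}\frac{\theta(qx_ix_j^\pm)}{\theta(x_ix_j^\pm)} .
\]
Hence it multiplies $w_\mu/(DD')$ by
\[
\frac{q^2x_i^2}{p}\,\frac{\theta(q^2x_i^2)}{\theta(x_i^2)}
\prod_{\tau\in\{t_0,t_1,t_2,t_3,u,v\}}\frac{\theta(\tau x_i)}{\theta(qx_i/\tau)}\ 
\prod_{j\ne i}\frac{\theta(x_ix_j^\pm)\,\theta(qTx_ix_j^\pm)}{\theta(x_ix_j^\pm/T)\,\theta(qx_ix_j^\pm)} .
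\]
Apply (\ref{asym}). The last product gives the factors $H$. The rest is asymptotic to $qa_2a_3/Q$ for $0<c<L$, to
\[
\frac{qa_2a_3}{Q}\,\frac{(1-a_0/y)(1-a_1/y)(1-u/y)(1-v/y)}{1-y^{-2}}
\]
for $c=0$, and to $y^2g_L(y)/Q$ for $c=L$. The normalization of $\varpi$ contributes $q^{-1}$, $q^{-1}y/v$ and $Q/y^2$ respectively. This proves (\ref{step}).

Each binomial in a factor $H$ contains $a_0^{\pm2}$ or a nonzero power of $Q$, because $k_j$ differs from both the old and the new value of $k_i$. In $g_0$ we have $y=a_0Q^mT^*$ with $m\ge1$, or $y=(a_0Q^mT^*)^{-1}$ with $m<N$. Each binomial in $g_L$ contains $a_2$ or $a_3$. So no factor vanishes or has a pole, even at $T=1$. The moves and their reverses connect $\cP_M$, so all $\varpi_\mu$ are units.
\end{proof}

\begin{lemma}\label{gram}
The matrix
\[
\Gamma_{\lambda\nu}=\sum_{\mu\in\cP_M}\varpi_\mu\,[\Psi_\lambda](x_\mu)\,[\Psi'_\nu](x_\mu)\qquad(\lambda,\nu\in\cP_M)
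\]
is bounded. Its limit is block diagonal, with one block for each type. Its leading principal minors for the order $<$ are units.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemmas~\ref{mono} and~\ref{weight}. For the third it is enough to show that the minors of $\lim\Gamma$ are nonzero at $T=1$. There $\lim\varpi_\mu$ is a constant times $\prod_i\omega_{k_i(\mu)}$, where $\omega_0=1$ and the ratios of consecutive $\omega_k$ are given by the $g_c$. By the Cauchy--Binet formula, $\lim\Gamma$ is then a multiple of $\bigwedge^n\Gamma^1$, where $\Gamma^1$ is the Gram matrix of the one variable functions $\pi,\pi'$ for the weights $\omega_k$. Suppose that the leading minors of $\Gamma^1$ are nonzero. Then $\Gamma^1$ is the product of an invertible lower and an invertible upper triangular matrix. The same holds for $\bigwedge^n\Gamma^1$, and we are done.

The matrix $\Gamma^1$ has one block for each color $c$, indexed by $J=\{k\le M:c(k)=c\}$. The leading $r\times r$ minor of this block is
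\[
\sum_{I\subseteq J,\ |I|=r}\delta_I\prod_{k\in I}\omega_k ,
\]
where $\delta_I$ is a monomial times two Vandermonde determinants. It is nonzero and free of $a_2,a_3$. The step from $m\ell+L$ to $m\ell+L+1$ contributes $g_L(1/(a_0Q^m))$, and the other steps involve $a_2,a_3$ only through monomials. So, for $0\le m<N$, the weight $\omega_k$ has a simple pole at $a_2=a_0Q^{m+1}$ if $k$ lies in
\[
J_m=\{k\in J:k>m\ell+L\},
\]
and no pole there otherwise. It has a simple zero at $a_3=1/a_0$ for every $k\in J$ except $k=c$.

If $c=0$, then $|J|=N+1$ and the $J_m$ have sizes $1,2,\dots,N$. If $c>0$, then $|J|=2N$ and they have sizes $1,3,\dots,2N-1$. Choose $m$ with $|J_m|=r$ or $r-1$. Only the sets $I\supseteq J_m$ contribute to the pole of order $|J_m|$ at $a_2=a_0Q^{m+1}$. In the first case there is one such set. In the second, the contribution of $J_m\cup\{c\}$ vanishes at $a_3=1/a_0$ to lower order than all the others. In either case the minor is nonzero.
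\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
\emph{Step one: the terminating case.} Let $a_1=Q^{-N}T^{1-n}/a_0$. By (\ref{biorth}), (\ref{expandR}) and its primed version,
\[
\Gamma_{\lambda\nu}+\sum_{\mu<\lambda}e_\mu\Gamma_{\mu\nu}=0\qquad(\nu<\lambda).
\]
Lemma~\ref{gram} shows that the $e_\mu$ are bounded. On the given colors, $[\Psi_\mu]$ is negligible for $\mu\notin\cC$. By Lemma~\ref{mono}, the limits $\psi_\mu=\lim[\Psi_\mu]$ with $\mu\in\cC$ are unitriangularly related to the monomial alternants in the $y_j$ (in $y_j+y_j^{-1}$ for color $0$). So $\psi_\kappa$ is a monomial times a product of Vandermonde determinants, and the $\psi_\mu/\psi_\kappa$ form a basis of $\cS$. We obtain
\begin{equation}\label{K}
K_\lambda=\frac1{\psi_\kappa}\Bigl(\psi_\lambda+\sum_{\mu\in\cC,\ \mu<\lambda}(\lim e_\mu)\,\psi_\mu\Bigr),
\end{equation}
and $K'_\lambda$ in the same way. The limit of (\ref{biorth}) is their biorthogonality for the weights $\psi_\kappa(y_\mu)\psi'_\kappa(y_\mu)\lim\varpi_\mu$. The norms are nonzero by Lemma~\ref{gram}. This proves (2).

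\emph{Step two: the $\cT_i$ are self--adjoint.} Keep $a_1$ specialized, and take the colors in (3). Then $\psi_\kappa$ and $\psi'_\kappa$ are $\pm1$. The grid consists of the points $y=y_{\lambda(\eta)}$ with $-N<\eta_j\le N$. If $|\ell\eta_j-c_j|=k_i$, then $y_j=(a_0Q^{|\eta_j|}T^{n-i})^{\pm1}$, with the upper sign when $\eta_j>0$. Write $\varpi(y)$ for the limiting weight and $\langle f,g\rangle=\sum_y\varpi(y)f(y)g(y)$. No $b_i$ has a pole on the grid. We claim that at each grid point either $b_i(y)=0$, or $s_iy$ is a grid point and
\begin{equation}\label{balance}
\varpi(y)\,b_i(y)=\varpi(s_iy)\,b_i(s_iy).
\end{equation}

For $i=0$, the point $s_0y$ is obtained by replacing $\eta_1$ by $1-\eta_1$. This is a move of Lemma~\ref{weight} with $c=L$, in which all factors $H$ equal $1$. Since $g_L(y_1)=b_0(y)/b_0(s_0y)$, we get (\ref{balance}).

Let $i=n$. If $\eta_n=0$ then $y_n=1/a_0$, and if $\eta_n=N$ then $y_n=1/a_1$. In both cases $b_n(y)=0$. Otherwise $y$ and $s_ny$ arise from one partition by moving its entry $\ell|\eta_n|$, of color $0$, in the two possible directions. The factors $H$ are the same constants for both moves, and $g_0(y_n)$ is a constant times $b_n(s_ny)$. This gives (\ref{balance}).

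Let $0<i<n$. If $\eta_i=\eta_{i+1}$ then $y_{i+1}=Ty_i$, so $b_i(y)=0$. Otherwise $y$ and $s_iy$ arise from one partition with two entries of color $c_{i+1}$, by raising the color of the one or the other. For $y$, the only nonconstant factor in (\ref{step}) is $H(0,y_{i+1}/y_i)=T/b_i(y)$. For $s_iy$ it is $T/b_i(s_iy)$, and the constants agree. The claim is proved. It follows that $\langle\cT_if,g\rangle=\langle f,\cT_ig\rangle$.

\emph{Step three: the $Y_j$ are triangular.} This is the standard argument of \cite{M,St}, adapted to our order. Let $\alpha$ be one of the positive roots $\varepsilon_i\pm\varepsilon_j$ $(i<j)$ or $\varepsilon_i$, and $r=(\eta,\alpha^\vee)$. Call an operator $\alpha$--\emph{lowering} if it sends each $y^\eta$ to a nonzero multiple of $y^\eta$ plus a combination of the $y^{\eta-h\alpha}$ with $0<h<r$ or $r\le h<0$.

Put $\mathbf c=(n,\dots,1)$ and $\xi=\ell\eta-\mathbf c$. Since $0<(\mathbf c,\alpha^\vee)<\ell$, for these $h$ the vector $\xi-h\ell\alpha$ lies strictly between $\xi$ and its reflection in $\alpha$. It is thus in the convex hull of the hyperoctahedral orbit of $\xi$, but not in the orbit. The partial sums of its sorted absolute values are then at most those for $\xi$, and not all equal to them. Hence $\lambda(\eta-h\alpha)<\lambda(\eta)$. So $\alpha$--lowering operators and their inverses are triangular when the monomials $y^\eta$ are ordered by $\lambda(\eta)$.

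Summing a geometric series shows that $s_i\cT_i$ is $(\varepsilon_i-\varepsilon_{i+1})$--lowering for $0<i<n$, that $s_n\cT_n$ is $\varepsilon_n$--lowering, and that $\cT_0s_0$ is $\varepsilon_1$--lowering. Write $Y_j$ in terms of these operators. In $\cT_{j-1}^{-1}\cdots\cT_1^{-1}\cT_0$ move the reflections to the right; the roots that occur are $\varepsilon_i-\varepsilon_j$ $(i<j)$ and $\varepsilon_j$. In the remaining factors move them to the left; the roots that occur are positive because $s_1\cdots s_n\cdots s_j$ is reduced. The reflections multiply to a $Q$--shift of $y_j$, which is diagonal. Thus $Y_j$ is triangular. By step two its adjoint is the reversed word, which equals $*Y_j^{-1}*$. The adjoint is therefore triangular on the monomials $y^{-\eta}$.

By (\ref{K}) and Lemma~\ref{gram}, $K_{\lambda(\eta)}$ is, up to a scalar, the only combination of the $y^\zeta$ with $\lambda(\zeta)\le\lambda(\eta)$ that is orthogonal to all $y^{-\zeta}$ with $\lambda(\zeta)<\lambda(\eta)$. The polynomial $Y_jK_{\lambda(\eta)}$ has the same two properties. So $K_{\lambda(\eta)}$ is an eigenfunction of $Y_j$, with the coefficient of $y^\eta$ in $Y_jy^\eta$ as eigenvalue. In the same way $K'_{\lambda(\eta)}$ is an eigenfunction of $*Y_j^{-1}*$, with leading monomial $y^{-\eta}$.

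\emph{Step four: generic $a_1$.} Evaluating (\ref{expandR}) at the points $x_\nu$ shows that each $e_\mu$ is a rational expression in the parameters and finitely many theta functions of monomials. It is thus a quotient of two series in $q$ whose coefficients are Laurent polynomials in $u,Q,T,a_0,\dots,a_3$. Suppose $e_\mu\ne0$, and take the lowest term of each series, first in $q$ and then in $u$. Its coefficient has finitely many zeros as a function of $a_1$, so it survives the substitution $a_1=Q^{-N}T^{1-n}/a_0$ for all large $N$. By step one, $e_\mu$ is therefore bounded, and for large $N$ its limit specializes to the limit found there. The same applies to the primed coefficients. So (\ref{K}) holds for generic $a_1$, which proves (1).

The eigenvalue equations of step three are rational in $a_1$ and hold for infinitely many values of it. They hold identically, so $K_{\lambda(\eta)}$ and $K'_{\lambda(\eta)}$ are multiples of $E_\eta$ and $E_\eta^*$.

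It remains to find the monomial in (\ref{introB}). By (\ref{asym}), up to scalars, $x_i^{-1}\theta(x_ix_j^\pm)$ tends to $y_i$ for $i<j$, and $\Theta_{n-1}(x_i)$ tends to $y_i^{\min(c_i,n-1)}$. So $D$ tends to $(y_2\cdots y_n)^{-1}$. Since a multiple of $D\tR_{\lambda(\eta)}$ tends to $E_\eta$, the proof is complete.
\end{proof}

Three comments on the polynomials $K_\lambda$ close the paper.
\begin{enumerate}
\item They are self--dual. Put $\hat a_0=(a_0a_1a_2a_3/Q)^{1/2}$ and $\hat a_r=a_0a_r/\hat a_0$ for $r=1,2,3$, and let a hat denote the use of these parameters. For $\lambda,\mu\in\cC$,
\[
K_\lambda(y_\mu)\,\hat K_\mu(\hat y_\kappa)=\hat K_\mu(\hat y_\lambda)\,K_\lambda(y_\kappa).
\]
Indeed, by the evaluation symmetry of \cite[\S5]{R1}, the value $\tR_\lambda(x_\mu)$ is unchanged when $\lambda$ and $\mu$ are exchanged and the parameters are replaced by $\hat t_0=(t_0t_1t_2t_3/pq)^{1/2}$, $\hat t_r=t_0t_r/\hat t_0$, $\hat u_r=u_r\hat t_0/t_0$. These are again of the form (\ref{params}), with $\hat a_r$ for $a_r$. Applying the symmetry to the four pairs in $\{\lambda,\kappa\}\times\{\mu,\kappa\}$ gives the identity for the ratios $\tR_\lambda/\tR_\kappa$. It passes to the limit because $\psi_\kappa$ does not vanish on the grid. In the case of Theorem~\ref{thmB}(3), it is a form of Sahi's duality \cite{S2}.

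\item The first case can be checked by hand. For $n=1$, $\ell=3$ and $\eta=1$ we have $\lambda=(2)$, and $\tR_{(2)}(y/q)$ is a very--well--poised series with three terms. The first term is $1$. The other two have order $q^{-1}$, and the rescaled sum tends to
\[
1-\frac{(1-a_0a_1a_2a_3)(1-a_0y)}{(1-a_0a_2)(1-a_0a_3)} .
\]
This is a multiple of the eigenfunction of $\cT_0\cT_1$,
\[
E_1=y+\frac{a_2a_3(a_0+a_1)-a_2-a_3}{1-a_0a_1a_2a_3}.
\]

\item For general colors the $K_\lambda$ arise from $\tR_\lambda$ as the wreath polynomials arise from $W_\lambda$, so they may be called wreath Koornwinder polynomials. For them we have proved finite biorthogonality and duality, for odd $\ell$. We have not proved an integral form of their biorthogonality, and we do not classify all limits in which $q$ and $t$ vary with $p$.
\end{enumerate}

\end{document}
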